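# Analysis of the spin splittings of the $\bar D^*\Sigma_c$ and $\bar D\Sigma_c^{(*)}$ pentaquark molecular states with QCD sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive QCD sum rules of definite spin, parity and isospin for the $\bar D^*\Sigma_c$ and $\bar D\Sigma_c^*$ currents, with vacuum condensates through dimension 13. The published dimension-13 spectral densities of these currents, used for spin $\frac32$, are shown to be $2:1$ averages of spin $\frac32$ and spin $\frac12$. We calculate the missing spin-dependent densities. For $\bar D^*\Sigma_c$, the factorized meson-baryon contribution drops out of them to all orders. With a common continuum threshold, the $I=\frac12$ $\bar D^*\Sigma_c$ states are split by $M_{3/2}-M_{1/2}=26\pm14$ MeV, whereas earlier sum rules left their order open. This favors $J^P=\frac12^-$ for the $P_c(4440)$ and $\frac32^-$ for the $P_c(4457)$.

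PACS numbers: 12.39.Mk, 14.20.Lq, 12.38.Lg

Key words: Pentaquark molecular states, QCD sum rules

## 1 Introduction

The LHCb collaboration reported the $P_c(4380)$ and $P_c(4450)$ in 2015 [1]. In 2019 it found the $P_c(4312)$ and resolved the $P_c(4450)$ into the $P_c(4440)$ and $P_c(4457)$, which are 17 MeV apart [2]. Their spins have not been measured.

The last two peaks are commonly interpreted as the $\bar D^*\Sigma_c$ molecules with $J^P=\frac12^-$ and $\frac32^-$. Some analyses put spin $\frac12$ lower [3,4], and others put spin $\frac32$ lower [5].

QCD sum rules [6,7] have not decided the order. Wang calculated the $\bar D^{(*)}\Sigma_c^{(*)}$ spectral densities through dimension 13 [8]. Wang, Wang, Yu and Xin then separated the isospins [9]. Neither work contains the spin-$\frac12$ $\bar D^*\Sigma_c$ state. Chen, Chen and Zhu reduced the errors by taking a mass difference, but between two spin-$\frac32$ states [10]. The closest study is by Chen [11], who treated both $\bar D^*\Sigma_c$ spins through dimension 10 with separate currents and windows, and found the accuracy insufficient to identify them. Table 1 collects these results.

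| Sum-rule result | Reference |
|---|---|
| $\bar D^*\Sigma_c(\frac32)$: $4.46^{+0.11}_{-0.12}$ GeV; $\bar D^*\Sigma_c^*(\frac52)$: $4.50\pm0.12$ GeV | [8] |
| $\bar D^*\Sigma_c(\frac32)$: $4.44^{+0.07}_{-0.08}$ GeV; $\bar D^*\Sigma_c^*(\frac52)$: $4.46\pm0.08$ GeV | [9] |
| $\bar D^*\Sigma_c(\frac32)-\bar D\Sigma_c^*(\frac32)$: $8.1^{+30.9}_{-18.9}$ MeV | [10] |
| $\bar D^*\Sigma_c(\frac12)$: $4.48\pm0.10$ GeV; $\bar D^*\Sigma_c(\frac32)$: $4.46^{+0.11}_{-0.10}$ GeV | [11] |

Table 1: Earlier results bearing on the $P_c(4440)$ and $P_c(4457)$.

In this article we extract both spins from one correlation function. The spin projectors are standard in lattice QCD [12], and the parity projection is that of Ref. [13]. Ordering the Dirac matrices is another known way to isolate spin $\frac32$ [14]. Correlating two sum rules to cancel errors follows Refs. [10,15], and the need to watch the factorized two-hadron part was stressed in Ref. [16]. What is new is the spin-dependent operator product expansion through dimension 13, the identification of the densities of Ref. [8] as spin averages, and the resulting splittings.

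Sect. 2 contains the derivation, Sect. 3 the numerical analysis and Sect. 4 the conclusion. All coefficients are listed in the Appendix.

## 2 QCD sum rules for the $\bar D^*\Sigma_c$ and $\bar D\Sigma_c^{(*)}$ pentaquark molecular states

Consider

$$\Pi_{\mu\nu}(p)=i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)\bar J_\nu(0)\}|0\rangle ,\tag{1}$$

with a vector (V) or pseudoscalar (P) meson in the current:

$$J^V_\mu=\bar c\gamma_\mu q\;\varepsilon^{ijk}q_i'^TC\gamma_\alpha q_j''\,\gamma^\alpha\gamma_5c_k,\qquad J^P_\mu=\bar c\,i\gamma_5q\;\varepsilon^{ijk}q_i'^TC\gamma_\mu q_j''\,c_k .\tag{2}$$

The flavor structure $q(q'q'')$ is $[u(ud)-d(uu)]/\sqrt3$ for $I=\frac12$ and $[2u(ud)+d(uu)]/\sqrt6$ for $I=\frac32$. Ref. [8] uses $u(ud)$.

A Wick contraction is either direct or exchanges a light quark between the meson and the baryon. In the basis $u(ud),\,d(uu)$, the multiplicities of the two kinds are $\begin{pmatrix}1&0\\0&2\end{pmatrix}$ and $\begin{pmatrix}1&2\\2&0\end{pmatrix}$. Including the Fermi sign,

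$$\Pi=\Pi^{\rm dir}+k\,\Pi^{\rm ex},\qquad k=1\ \ (I=\tfrac12),\qquad k=-2\ \ (I=\tfrac32),\qquad k=-1\ \ (\text{Ref. [8]}).\tag{3}$$

**Spin projection.** With $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, covariance and parity give

$$\Pi_{\mu\nu}=-g_{\mu\nu}(A^1\not\!p+A^0)+\tfrac12\{B^1\not\!p+B^0,\gamma_{\mu\nu}\}+\text{terms with }p_\mu\text{ or }p_\nu .\tag{4}$$

In the rest frame, take spatial indices and upper Dirac components. Equation (4) becomes

$$A\,\delta_{ij}+B\,(\mathbf S\cdot\boldsymbol\sigma)_{ij},\qquad A=\sqrt sA^1+A^0,\quad B=\sqrt sB^1+B^0 .$$

Here $(\mathbf S\cdot\boldsymbol\sigma)_{ij}=-i\varepsilon_{ijl}\sigma_l$ has eigenvalue $1$ for spin $\frac32$ and $-2$ for spin $\frac12$.

The negative-parity states couple through

$$\langle0|J_\mu|\tfrac32^-\rangle=\lambda_{3/2}U_\mu,\qquad \langle0|J_\mu|\tfrac12^-\rangle=\frac{\lambda_{1/2}}{\sqrt3}\Big(\gamma_\mu-\frac{p_\mu\not\!p}{p^2}\Big)\gamma_5U+fp_\mu\gamma_5U .\tag{5}$$

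The term with $\lambda_{1/2}$, which is not included in Ref. [8], is allowed because $\gamma^\mu J_\mu\ne0$. Positive-parity states carry an additional $\gamma_5$ and do not contribute to the upper components. With $\rho_A={\rm Im}A/\pi$ and $\rho_B={\rm Im}B/\pi$, the densities of the $\frac32^-$ and $\frac12^-$ states are therefore exactly

$$\rho_{3/2}=\rho_A+\rho_B,\qquad\rho_{1/2}=\rho_A-2\rho_B .\tag{6}$$

In particular, $\rho_A=(2\rho_{3/2}+\rho_{1/2})/3$.

For $J^V_\mu$, the factorized part of the correlator is the coordinate-space product of the exact meson and baryon two-point functions. Both Lorentz indices belong to the meson factor, a combination of $g_{\mu\nu}$ and $x_\mu x_\nu$. This is symmetric in $\mu,\nu$, whereas $B$ multiplies an antisymmetric tensor. Hence

$$\rho_B^{V,\ \rm factorized}=0\tag{7}$$

to all orders in $\alpha_s$ and in the condensates. The noninteracting $\bar D^*\Sigma_c$ continuum thus cancels in $\rho_{3/2}-\rho_{1/2}$.

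**Operator product expansion.** We keep the same diagrams as Ref. [8]. The light quarks are massless, vacuum saturation is assumed, and the gluon condensate is retained only at dimension 4. Above dimension 4, each line emits at most one gluon.

Work in Euclidean space with $n=x/|x|$, $\ell=x^2/4$, $m=m_c$ and $\Phi=\frac12\gamma_{\mu\nu}[D_\mu,D_\nu]$. Define

$$b_0=-\frac{4\pi^2}{3}\langle\bar qq\rangle,\quad g=-\frac{\pi^2}{18}\langle\bar qg_s\sigma Gq\rangle,\quad G=\frac{\pi^2}{36}\Big\langle\frac{\alpha_sGG}{\pi}\Big\rangle,\quad b=b_0-6g\ell .$$

In proper-time form, the standard propagators [7,8] are

$$16\pi^2S_q=\ell^{-3/2}\Big(\not\!n+\frac\ell2\{\not\!n,\Phi\}\Big)+b+\text{color-octet bilinear},$$

$$16\pi^2S_c=\int_0^\infty\!\frac{dt}{t^2}\,e^{-m^2t-\ell/t}\Big[\frac{\sqrt\ell}{t}\Big((1-2Gm^2t^3)\not\!n+\frac t2\{\not\!n,\Phi\}\Big)+m\big(1+t\Phi+6Gt^2-2Gm^2t^3\big)\Big].\tag{8}$$

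The proper time of the antiquark is called $\bar t$.

Use $\not\!n$ to identify left- and right-handed spinors. Line $i$ then carries a $2\times2$ spin matrix $L_i$, equal to 1 in the absence of gluons. We give it the type $s_i=+$ for the terms with $\not\!n$, which preserve chirality, and $s_i=-$ for the others. A line of type $-$ couples to the self-dual or anti-self-dual field, according to its chirality at $x$. A line of type $+$ couples to half their sum.

A vacuum contraction between lines $i$ and $j$ therefore inserts

$$3\,(T_i\cdot T_j)(\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)\,\omega_{ij}.\tag{9}$$

If either line has type $+$, then $\omega_{ij}=\frac12$. Otherwise $\omega_{ij}$ is 1 for equal chiralities at $x$ and 0 for opposite ones.

Each emitting line supplies a factor $\ell$, $t$ or $\bar t$. For a mixed condensate, $g$ replaces $b$ on the absorbing line. For a gluon condensate, the factor is $G$. These normalizations follow by closing the contraction on one line, which gives $12g=m_0^2b_0/2$ and $12G=\langle\Phi^2\rangle$, where $m_0^2=\langle\bar qg_s\sigma Gq\rangle/\langle\bar qq\rangle$.

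In the exchange diagram, line 1 runs from the initial baryon to the final meson. Line 2 runs from the initial meson to the final baryon, and line 3 joins the baryons. The Dirac trace requires $s_1s_2s_3s_{\bar c}=+$.

Call the open spinor index 0, and measure all chiralities relative to it. The vector index is carried by two spinors I and II, of chiralities $\eta$ and $-\eta$. Put

$$X=\boldsymbol\sigma_{\rm I}\cdot\boldsymbol\sigma_0,\quad Y=\boldsymbol\sigma_{\rm II}\cdot\boldsymbol\sigma_0,\quad Z=\boldsymbol\sigma_{\rm I}\cdot\boldsymbol\sigma_{\rm II},\quad W=i\boldsymbol\sigma_{\rm II}\cdot(\boldsymbol\sigma_{\rm I}\times\boldsymbol\sigma_0),\quad E=\tfrac12(1+X),$$

and let $\tilde L=\sigma_2L^T\sigma_2$.

For $J^V_\mu$, the spinors I and II are the quark and antiquark of the meson. By the Fierz identity, the baryon current is a sum of two terms. In each, one light quark forms a spin singlet with a charm quark of equal chirality, and the other carries the open index. Joining the two vertices gives $(L_{\bar c})_{\rm II}$ times $N_1+N_2$ if $s_3=s_c$, or times $N_3+N_4$ if $s_3=-s_c$, where

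$$\begin{aligned}N_1&={\rm tr}(L_3\tilde L_c)\,(L_1)_{\rm I}(L_2)_0E,&N_2&=(L_1\tilde L_cL_2)_{\rm I}(L_3)_0,\\N_3&=(L_1\tilde L_cL_3)_{\rm I}(L_2)_0E,&N_4&=(L_1)_{\rm I}(L_3\tilde L_cL_2)_0E .\end{aligned}\tag{10}$$

The chiralities of $(1,2,3,c,\bar c)$ at $x$ are $(\eta,+,-,-,-\eta)$ with $\eta=s_1s_3$ in $N_{1,3}$. They are $(\eta,-,+,-,-\eta)$ with $\eta=-s_1s_3$ in $N_{2,4}$.

In the direct diagram, $s_q=s_{\bar c}$ and $s_{q'}=s_{q''}$. It equals $3\sum_\eta(L_q)_{\rm I}(L_{\bar c})_{\rm II}$ times a baryon factor on the open index. This factor is ${\rm tr}(L_{q''}\tilde L_c)L_{q'}+(q'\leftrightarrow q'')$ if $s_{q'}=s_c$, and $L_{q'}\tilde L_cL_{q''}+(q'\leftrightarrow q'')$ otherwise.

For $J^P_\mu$, the spinors I and II are the light quarks of the baryon. The meson is a spin singlet of two fields of equal chirality. The exchange and direct diagrams are

$$\sum_\eta N_P,\quad N_P=(L_2\tilde L_{\bar c}L_1)_{\rm I}(L_3)_{\rm II}(L_c)_0;\qquad 3\sum_{\eta,\eta'}{\rm tr}(L_q\tilde L_{\bar c})(L_{q'})_{\rm I}(L_{q''})_{\rm II}(L_c)_0 .\tag{11}$$

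The chiralities in $N_P$ are $(\eta s_1s_3,\eta,-\eta,+,\eta s_1s_3)$, and $\eta'$ is the meson chirality in the direct term. The color factor 6 and the normalization of the Dirac traces leave overall constants $\mathcal N_V=48$ and $\mathcal N_P=12$.

To return to tensors, introduce

$$R=\delta_{\mu\nu}-2n_\mu n_\nu,\qquad\Sigma+\Omega=-\gamma_{\mu\nu},\qquad\Sigma-\Omega=-\not\!n\gamma_{\mu\nu}\not\!n .$$

The reflection $R$ swaps the two spinors of the vector index. The operator $-\gamma_{\mu\nu}$ has eigenvalues $1$ and $-3$, and is the spin-spin product of the open index with the spinor of equal chirality. Thus

$$X=\Sigma+\eta\Omega,\quad Y=\Sigma-\eta\Omega,\quad Z=2R-1,\quad W=2\eta\,\Omega R,\quad \Sigma R=\Sigma .\tag{12}$$

Undoing the identification of the spinors multiplies a diagram on the right by $R$ if the line ending on II has type $+$, and by $\not\!n$ if $s_c=+$.

Every term is a superposition of Gaussians $e^{-\ell/\tau}$, whose Fourier transform is $16\pi^2\tau^2e^{-\tau p_E^2}$. So $\tau$ is the Borel variable. In the rest frame, $x_ix_j\to2\tau\delta_{ij}$ and $x_4\to2\tau\sqrt s$. With $\epsilon=\tau/\ell$, the projection used for Eq. (6) becomes

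$$\begin{aligned}(1,R,\Sigma,\Omega,\Omega R)\not\!n&\to\tau\sqrt{s/\ell}\;\big(1,\ 1-\epsilon,\ \mathbf S\cdot\boldsymbol\sigma,\ 0,\ -\epsilon\big),\\(1,R,\Sigma,\Omega,\Omega R)&\to\big(1,\ 1-\epsilon,\ (1-\epsilon)\,\mathbf S\cdot\boldsymbol\sigma,\ \epsilon\,\mathbf S\cdot\boldsymbol\sigma,\ 0\big).\end{aligned}\tag{13}$$

Now set $t=\tau/z$ and $\bar t=\tau/y$, and exponentiate the powers of $\ell$. A monomial has the spectral density

$$\mathcal R[\ell^{-j}t^\alpha\bar t^{\,\beta}\tau^e]=\int dy\,dz\;z^{-\alpha}y^{-\beta}\,\frac{(1-y-z)_+^{j-1}}{\Gamma(j)}\,\frac{(s-\overline m^2)_+^\nu}{\Gamma(\nu+1)} .\tag{14}$$

Here $y,z>0$, $\nu=j-\alpha-\beta-e$, $\overline m^2=m^2(y+z)/(yz)$, and $u_+^{-r-1}/\Gamma(-r)$ means $\delta^{(r)}(u)$. Two beta integrals turn this into

$$\int\frac{d\zeta}{2\pi i}\,s^\nu\Big(\frac s{m^2}\Big)^\zeta\frac{\Gamma(\zeta)\,\Gamma(\zeta+1-\alpha)\,\Gamma(\zeta+1-\beta)\,\Gamma(\zeta+2-\alpha-\beta)}{\Gamma(\zeta+\nu+1)\,\Gamma(2\zeta+2-\alpha-\beta)\,\Gamma(\zeta+2+j-\alpha-\beta)},\tag{15}$$

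with the contour to the right of all poles.

Collecting the diagrams, we obtain for both $A$ and $B$

$$\rho=\sqrt s\,\rho^1+\rho^0,\qquad\rho^1=\frac{\mathcal N}{(16\pi^2)^4}\,\mathcal R\Big[\frac\tau tF^1\Big],\qquad\rho^0=\frac{\mathcal N}{(16\pi^2)^4}\,\mathcal R[mF^0],\tag{16}$$

$$F=\frac{f_0(1+Gh)+Gf_4}{\ell^4\bar t}+\frac{m(bf_3+gf_5)}{\ell^3}+\frac{b^2f_6+bgf_8+g^2f_{10}}{\ell\bar t}+m(b^3f_9+b^2gf_{11}+bg^2f_{13}).\tag{17}$$

Here $h^1=-2m^2(t^3+\bar t^3)$ and $h^0=h^1+6t^2$. Terms of order $g^3$ are dropped after inserting $b=b_0-6g\ell$. The $f_n$ are given in the Appendix.

For $J^V_\mu$, every coefficient of $B$ is proportional to $k$. Throughout this expansion, therefore,

$$(\rho_{3/2}-\rho_{1/2})^V_{I=3/2}=-2\,(\rho_{3/2}-\rho_{1/2})^V_{I=1/2}.\tag{18}$$

**Comparison with Ref. [8].** By Eq. (15), a term without $\epsilon$ is obtained from the same term with $\epsilon$ by applying $s\,d/ds+3$ in $\rho^1$, or $s\,d/ds+2$ in $\rho^0$. With this identity, our $\rho_A$ at $k=-1$ reproduces the forty densities listed for these two currents in Ref. [8]. The explicit powers of $1/T^2$ there correspond to our derivatives of delta functions. The one exception appears to be a misprint: in $\rho^0_{10}$ for $\bar D\Sigma_c^*$ we find $19+9s\,\delta$ instead of $19-9s\,\delta$.

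For example, $f^1_{0,A}=22-21\epsilon$ for $J^V_\mu$ gives the published expression

$$\frac1{786432\pi^8}\int dy\,dz\;yz(1-y-z)^4(s-\overline m^2)^4(31s-9\overline m^2).$$

The spin-$\frac32$ coefficient is instead $21-21\epsilon$, and the spin-$\frac12$ coefficient is $24-21\epsilon$. The agreement checks Eqs. (9)–(17), and shows that those published densities are spin averages.

The sign of $B$ can be checked with Dirac matrices. When all lines have type $-$, the exchange trace is ${\rm Tr}[\gamma_\nu\gamma_\mu\gamma_\beta\gamma_\alpha]\gamma_\alpha\gamma_\beta=16\delta_{\mu\nu}-8\gamma_{\mu\nu}$. This equals $8(2+X)=8(N_1+N_2)$.

Finally, we assume one pole in each spin channel and quark-hadron duality above $s_0$. The sum rules are

$$\mathcal L_r^J=\int_{4m^2}^{s_0}ds\Big(\frac s{4m^2}\Big)^r\rho_J(s)\,e^{-s/T^2},\qquad M_J^2=4m^2\frac{\mathcal L_1^J}{\mathcal L_0^J},\qquad2M_J\lambda_J^2e^{-M_J^2/T^2}=\mathcal L_0^J .\tag{19}$$

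Let $\mathcal A_r$ and $\mathcal B_r$ be the same moments of $\rho_A$ and $\rho_B$. For a common $s_0$ and $T^2$,

$$M_{3/2}^2-M_{1/2}^2=12m^2\,\frac{\mathcal A_0\mathcal B_1-\mathcal A_1\mathcal B_0}{(\mathcal A_0+\mathcal B_0)(\mathcal A_0-2\mathcal B_0)} .\tag{20}$$

This vanishes with $\rho_B$, so the large errors common to both masses do not enter additively.

## 3 Numerical results and discussions

We use the inputs of Ref. [8]: $\langle\bar qq\rangle=-(0.24\pm0.01\ {\rm GeV})^3$ and $m_0^2=0.8\pm0.1\ {\rm GeV}^2$ at 1 GeV, $\langle\alpha_sGG/\pi\rangle=(0.33\ {\rm GeV})^4$, and $m_c(m_c)=1.28\pm0.03$ GeV. Evolved as there to $\mu=2.5$ GeV, they give

$$m=1.087\ {\rm GeV},\qquad b_0/m^3=0.1815,\qquad g/m^5=0.004164,\qquad G/m^4=0.002329 .$$

We also keep the windows of Ref. [8]: $T^2=3.3$–$3.7\ {\rm GeV}^2$, with $s_0=26.5\pm1.0\ {\rm GeV}^2$ for V and $25.5\pm1.0\ {\rm GeV}^2$ for P. No parameter is adjusted to a splitting.

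The integrals were evaluated by hand. Equation (15) was inverted by partial fractions or as a series in $\ln(s/4m^2)$. The $s$ integral was done by Gaussian quadrature, after integrating threshold singularities by parts. Parameter errors were propagated linearly. Table 2 gives the moments by dimension.

| Dim. | $\mathcal A_0^V$ | $\mathcal A_1^V$ | $\mathcal B_0^V$ | $\mathcal B_1^V$ | $\mathcal A_0^P$ | $\mathcal A_1^P$ | $\mathcal B_0^P$ | $\mathcal B_1^P$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0.354 | 1.637 | 0.0185 | 0.0855 | 0.398 | 1.786 | 0 | 0 |
| 3 | 0.522 | 2.159 | 0.0625 | 0.2578 | 0.563 | 2.269 | 0 | 0 |
| 4 | −0.014 | −0.055 | −0.0031 | −0.0124 | 0.007 | 0.030 | −0.0155 | −0.0626 |
| 5 | −0.179 | −0.650 | −0.0307 | −0.1107 | 0.018 | 0.114 | −0.0038 | −0.0144 |
| 6 | 0.485 | 1.648 | 0.0737 | 0.2526 | 0.764 | 2.586 | 0 | 0 |
| 8 | −0.162 | −0.405 | −0.0400 | −0.1057 | −0.349 | −0.926 | −0.0366 | −0.1082 |
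| 9 | 0.111 | 0.222 | 0.0060 | 0.0122 | 0.156 | 0.315 | 0 | 0 |
| 10 | 0.006 | 0.006 | 0.0032 | 0.0050 | 0.025 | 0.042 | 0.0066 | 0.0135 |
| 11 | −0.029 | −0.020 | −0.0015 | −0.0009 | −0.019 | 0.003 | −0.0049 | −0.0063 |
| 13 | 0.000 | −0.002 | 0.0000 | −0.0001 | −0.004 | −0.002 | −0.0002 | −0.0006 |
| Sum | 1.095 | 4.541 | 0.0885 | 0.3833 | 1.559 | 6.217 | −0.0544 | −0.1786 |

Table 2: Moments for $I=\frac12$ at $T^2=3.5\ {\rm GeV}^2$ and central $s_0$, in units of $\mathcal Nm^{13}/(16\pi^2)^4$.

The exchange parts of $(\mathcal A_0,\mathcal A_1)$ are $(0.194,\,0.786)$ for V and $(0.280,\,1.087)$ for P. As a numerical check, set $k=-1$ and discard $B$:

- For V we get $M=4.46$ GeV and $\lambda=2.30\times10^{-3}\ {\rm GeV}^6$. Ref. [8] has 4.46 and 2.31.
- For P we get 4.38 and 1.24 in the same units. Ref. [8], at $\mu=2.4$ GeV, has 4.39 and 1.23.

The spin-projected results are shown in Table 3. The pole contributions are about 54% at the central parameters. The dimension-13 terms are below 1%, and the masses vary by about $\pm0.03$ GeV across the Borel window.

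| State | $J^P$ | $M$ (GeV) | Central $\lambda$ ($10^{-3}\,{\rm GeV}^6$) | Assignment |
|---|---|---|---|---|
| $\bar D\Sigma_c$ | $\frac12^-$ | $4.316\pm0.08$ | 1.50 | $P_c(4312)$ |
| $\bar D\Sigma_c^*$ | $\frac32^-$ | $4.355\pm0.08$ | 1.49 | $P_c(4380)$ |
| $\bar D^*\Sigma_c$ | $\frac12^-$ | $4.408\pm0.08$ | 2.47 | $P_c(4440)$ |
| $\bar D^*\Sigma_c$ | $\frac32^-$ | $4.434\pm0.08$ | 2.90 | $P_c(4457)$ |

Table 3: The $I=\frac12$ states. The first pair comes from $J^P_\mu$ and the second from $J^V_\mu$. The errors within each pair are almost fully correlated.

Equation (20) gives, for $\Delta M=M_{3/2}-M_{1/2}$,

$$\boxed{\Delta M(\bar D^*\Sigma_c)=26\pm10\pm10\ {\rm MeV}},\qquad\Delta M(\bar D\Sigma_c^{(*)})=39\pm8\pm15\ {\rm MeV}.\tag{21}$$

The first error is parametric. For $\bar D^*\Sigma_c$ it combines 7, 4, 4, 3 and 3 MeV from $m_0^2$, $\langle\bar qq\rangle$, $T^2$, $s_0$ and $m_c$. The second estimates the truncation error by the full effect of the dimension-10 terms.

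The first splitting agrees with $+17$ MeV, the value required if the $P_c(4440)$ has spin $\frac12$. The opposite assignment requires $-17$ MeV, about three times the combined error away. For $I=\frac32$, the central $\bar D^*\Sigma_c$ masses in the same window have the reverse order, $M_{1/2}=4.50$ GeV and $M_{3/2}=4.47$ GeV, as Eq. (18) suggests.

These errors are estimates within the sum-rule model. We now examine its main assumptions.

*Truncation and vacuum saturation.* Stopping at dimensions 6, 8, 9, 10, 11 and 13 gives $\Delta M(\bar D^*\Sigma_c)=-27$, 33, 41, 30, 26 and 26 MeV. The dimension-8 terms are essential for the sign, which is stable thereafter. Doubling all four-quark terms (dimensions 6, 8 and 10) gives 33 MeV. To remove the splitting, the dimension-8 terms alone would have to be reduced by about 45%.

*The common threshold.* For $\bar D^*\Sigma_c$ this choice is motivated by Eq. (7), since the two spins have identical free continua. Both channels have $\partial M/\partial\sqrt{s_0}\simeq0.6$. If the thresholds follow the masses, $\sqrt{s_{0,3/2}}-\sqrt{s_{0,1/2}}=\xi\,\Delta M$ with $0\le\xi\le1$, then to first order

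$$\Delta M(\xi)=\frac{\Delta M(0)}{1-0.6\,\xi}.\tag{22}$$

The magnitude can grow by up to a factor 2.5, but the order is unchanged. Reversing it requires placing the spin-$\frac12$ value of $\sqrt{s_0}$ more than about 43 MeV above the spin-$\frac32$ value. The central thresholds in Ref. [11] differ by about 100 MeV in that direction.

The P current provides a test, because its splitting should be close to the $\Sigma_c^*-\Sigma_c$ difference of 64 MeV. We obtain the correct sign, and Eq. (22) spans about 40–100 MeV.

*Other states and radiative corrections.* As in Ref. [8], we neglect the couplings of each current to other states of the same $J^P$, and the $O(\alpha_s)$ corrections to the Wilson coefficients. Neither is included in the errors of Eq. (21). The absolute masses remain too uncertain to establish binding.

## 4 Conclusion

We have separated spin $\frac12$ from spin $\frac32$ in the QCD sum rules for the $\bar D^*\Sigma_c$ and $\bar D\Sigma_c^*$ currents, for both isospins and through dimension 13. The densities of Ref. [8] are recovered as the spin averages. The new spin-dependent $\bar D^*\Sigma_c$ density contains no factorized contribution at any order, and in the present expansion it arises entirely from quark exchange.

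With single-pole dominance, vacuum saturation and a common threshold, the spin-$\frac32$ $\bar D^*\Sigma_c$ state lies $26\pm14$ MeV above its spin-$\frac12$ partner. The sum rules then favor $J^P=\frac12^-$ for the $P_c(4440)$ and $\frac32^-$ for the $P_c(4457)$, and neither peak needs to be a spin-$\frac52$ $\bar D^*\Sigma_c^*$ state.

## Appendix

**Exchange diagrams.** Inserting Pauli matrices in Eqs. (10) and (11) gives the table below. The color column includes the factor 3 of Eq. (9) for each pair. It follows from $T^aT^a=\frac43$, $T^aT^bT^a=-\frac16T^b$ and $T_i\cdot T_j=-\frac23$ in a baryon, with a minus sign for the antiquark.

| Pairs | Color | $N_1$ | $N_2$ | $N_3$ | $N_4$ | $N_P$ |
|---|---|---|---|---|---|---|
| none | 1 | $2E$ | 1 | $E$ | $E$ | 1 |
| $(12)$ | 4 | $2XE$ | 3 | $XE$ | $XE$ | 3 |
| $(13)$ | −2 | 0 | $X$ | $3E$ | $XE$ | $Z$ |
| $(23)$ | −2 | 0 | $X$ | $XE$ | $3E$ | $Z$ |
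| $(1c)$ | −2 | 0 | −3 | $-3E$ | $-XE$ | $X$ |
| $(2c)$ | −2 | 0 | −3 | $-XE$ | $-3E$ | $X$ |
| $(3c)$ | −2 | $-6E$ | $-X$ | $-3E$ | $-3E$ | $Y$ |
| $(1\bar c)$ | −4 | $2ZE$ | $Z$ | $ZE$ | $ZE$ | −3 |
| $(2\bar c)$ | −4 | $2YE$ | $Z$ | $YE$ | $YE$ | −3 |
| $(3\bar c)$ | 2 | 0 | $Y$ | $ZE$ | $YE$ | $-Z$ |
| $(c\bar c)$ | 2 | 0 | $-Z$ | $-ZE$ | $-YE$ | $-X$ |
| $(13)(2c)$ | 4 | $-2XE$ | $-3X$ | $XE$ | $-3XE$ | $Y+W$ |
| $(3c)(12)$ | −8 | $-6XE$ | $X$ | $-3XE$ | $-3XE$ | $3Y$ |
| $(13)(2\bar c)$ | 8 | 0 | $Y+W$ | $3YE$ | $(Z-W)E$ | $-3Z$ |
| $(3\bar c)(12)$ | −1 | 0 | $3Y$ | $(Y+W)E$ | $(Z+W)E$ | $Z$ |
| $(3c)(2\bar c)$ | 8 | $-6YE$ | $-Y-W$ | $-3YE$ | $-3YE$ | $-3Y$ |
| $(3\bar c)(2c)$ | −4 | $-2YE$ | $-3Y$ | $-(Y+W)E$ | $-3YE$ | $-Y-W$ |
| $(1c)(2\bar c)$ | 8 | 0 | $-3Z$ | $-3YE$ | $(W-Z)E$ | $-3X$ |

The double pairs with $1\leftrightarrow2$ are the Hermitian conjugate diagrams and contribute equally to $A$ and $B$. Products are reduced with

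$$XE=\tfrac12(3-X),\quad YE=\tfrac12(Y+Z+W),\quad ZE=\tfrac12(Y+Z-W),\quad WE=Y-Z .$$

In the direct diagrams, the color factor is $-4$ for a pair in the meson and $-2$ for a pair in the baryon. It is 0 for one pair joining the two hadrons and $+1$ for two such pairs.

**The dimension-8 exchange term of $J^V_\mu$.** We display this case because it fixes the sign of the splitting. One light line has type $+$, and either of the other two absorbs the gluon. The entries below are the coefficients of $(1,R,\Sigma,\Omega)$ for $\rho^1$ and of $(1,R,\Sigma,\Omega R)$ for $\rho^0$, before the final multiplication by $R$. The remaining structure cancels in the sum.

| | Light line of type $+$ | $\ell$ | $t$ | $\bar t$ |
|---|---|---|---|---|
| $\rho^1$ | 1 or 2, each | $(3,0,-3,2)$ | $(6,0,4,2)$ | $(1,-2,-1,0)$ |
| | 3 | $(0,0,-2,-2)$ | $(6,0,0,0)$ | $(8,-16,-4,-4)$ |
| $\rho^0$ | 1 or 2, each | $(12,0,-3,0)$ | $(12,0,6,0)$ | $(4,-8,-1,4)$ |
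| | 3 | $(-6,0,-2,0)$ | $(6,0,6,0)$ | $(4,-8,-4,0)$ |

For instance, the $\ell$ column of $\rho^1$ gives $(6R-8\Sigma+2\Omega R)\not\!n$. By Eq. (13), its coefficient is $6-8\epsilon-8\,\mathbf S\cdot\boldsymbol\sigma$.

**Coefficients for $J^V_\mu$ in $\rho^1$.**

| $n$ | $f_{n,A}$ | $f_{n,B}/k$ |
|---|---|---|
| 0 | $24(1-\epsilon)+k(2-3\epsilon)$ | 1 |
| 3 | $24+5k$ | 3 |
| 4 | $72(1-\epsilon)\ell t-48(1+\epsilon)\ell\bar t+k[12(1-\epsilon)\ell^2+(9-11\epsilon)\ell t-(8+13\epsilon)\ell\bar t-(1+\epsilon)t\bar t\,]$ | $-4\ell^2+4\ell t-3\ell\bar t$ |
| 5 | $k(18\ell+9t)$ | $-8\ell+3t$ |
| 6 | $12(1-\epsilon)+k(4-3\epsilon)$ | 3 |
| 8 | $72(1-\epsilon)t+k[(6-8\epsilon)\ell+(18-22\epsilon)t-(10+6\epsilon)\bar t\,]$ | $-8\ell+8t-6\bar t$ |
| 9 | $12+k$ | 1 |
| 10 | $6(1+\epsilon)\ell\bar t+k[(24-20\epsilon)\ell t+\frac12(25+17\epsilon)\ell\bar t-22(1+\epsilon)t\bar t\,]$ | $-14\ell t+\frac{13}2\ell\bar t-6t\bar t$ |
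| 11 | $72t+k(9t+2\bar t)$ | $5t+2\bar t$ |
| 13 | $(4k-6)t\bar t$ | $12t\bar t$ |

**Coefficients for $J^V_\mu$ in $\rho^0$.**

| $n$ | $f_{n,A}$ | $f_{n,B}/k$ |
|---|---|---|
| 0 | $(12+k)(1-\epsilon)$ | $1-\epsilon$ |
| 3 | $12+4k$ | $3-4\epsilon$ |
| 4 | $(1-\epsilon)[(72+9k)\ell t-36\ell^2]-(1+\epsilon)[(24+3k)\ell\bar t+kt\bar t\,]$ | $(1-\epsilon)(5\ell t-4\ell^2)-(3-\epsilon)\ell\bar t-(1-3\epsilon)t\bar t$ |
| 5 | $k(6\ell+12t)$ | $-(8-10\epsilon)\ell+12(1-2\epsilon)t$ |
| 6 | $(24+5k)(1-\epsilon)$ | $3(1-\epsilon)$ |
| 8 | $(1-\epsilon)[18k\ell+(144+30k)t]-12k(1+\epsilon)\bar t$ | $(1-\epsilon)(18t-8\ell)-(6-14\epsilon)\bar t$ |
| 9 | $24+2k$ | 1 |
| 10 | $k[54(1-\epsilon)\ell t+(1+\epsilon)(12\ell-36t)\bar t\,]$ | $-30(1-\epsilon)\ell t+\frac12(13-29\epsilon)\ell\bar t-24(1-4\epsilon)t\bar t$ |
| 11 | $(144+18k)t$ | $6t+2\bar t$ |
| 13 | 0 | $24t\bar t$ |

**Coefficients for $J^P_\mu$.** Set $\epsilon'=0$ in $\rho^1$ and $\epsilon'=\epsilon$ in $\rho^0$.

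| $n$ | $f_{n,A}$ | $f_{n,B}$ |
|---|---|---|
| 0 | $(24+2k)(1-\epsilon)$ | 0 |
| 3 | $24(1-\epsilon)+k(6-4\epsilon)$ | 0 |
| 4 | $144(1-\epsilon)\ell\bar t-24(1+\epsilon)\ell^2+k[(8-16\epsilon)\ell^2+(22-26\epsilon)\ell\bar t\,]$ | $-(1-\epsilon')[(48+6k)\ell t+2kt\bar t\,]$ |
| 5 | $288(1-\epsilon)\bar t+k[(16-20\epsilon)\ell+(44-40\epsilon)\bar t\,]$ | $-k(6-4\epsilon')t$ |
| 6 | $24+k(6-2\epsilon)$ | 0 |
| 8 | $k[(16+4\epsilon)\ell+(44-16\epsilon)\bar t\,]$ | $-[48+k(12-4\epsilon')]t$ |
| 9 | $24+2k$ | 0 |
| 10 | $-[12(1-2\epsilon)+k(49-26\epsilon)]\ell\bar t$ | $-k[(16+4\epsilon')\ell t+(44-16\epsilon')t\bar t\,]$ |
| 11 | $(288+48k)\bar t$ | $-(48+6k)t$ |
| 13 | 0 | $-(588+96k)t\bar t$ |
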